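\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Em}{\mathcal{E}_m}
\newcommand{\F}{\mathcal{F}_{m,k}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\prob}{\mathcal{P}(\R^d)}
\newcommand{\probk}{\mathcal{P}_k(\R^d)}
\newcommand{\ird}{\int_{\R^d}}

\title[Optimizers of the Reversed HLS Inequality]{Optimizers of the Reversed HLS Inequality:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carrillo and Delgadino on the existence and shape of optimizers of the reversed Hardy-Littlewood-Sobolev inequality. Existence follows because the entropy is a bounded linear functional of $\rho^m$ on a reflexive space. A reflection shows that the potential of a minimizer is radial and monotone. Freezing this potential leaves a convex problem, whose explicit solution gives the profile, the possible Dirac mass and the Euler-Lagrange equations together.
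\end{abstract}

\maketitle

\section{Introduction}

For $d\ge1$, $k>0$ and $\frac{d}{d+k}<m<1$, we study the probability measures that minimize the free energy
\begin{equation}\label{freeen}
\F[\rho]=\ird\frac{\rho_{ac}^m(x)}{m-1}\,dx+\iint_{\R^d\times\R^d}\frac{|x-y|^k}{2k}\,d\rho(x)\,d\rho(y),
\end{equation}
where $\rho_{ac}$ is the density of the absolutely continuous part of $\rho$. This functional balances fast diffusion against power-law attraction. Minimizing it amounts to finding the best constant in a reversed Hardy-Littlewood-Sobolev (HLS) inequality, whose conformal case $m=\frac{2d}{2d+k}$ was treated in \cite{B,DZ,NN}.

Carrillo and Delgadino \cite[Theorem 9]{CD} proved that there is a minimizer, made of a radially non-increasing function and possibly a Dirac mass, and derived its Euler-Lagrange equations. Dolbeault, Frank and Hoffmann \cite{DFH} studied the inequality independently. The two works were merged in \cite{CDDFH}, where the range of $m$ is also shown to be sharp. The Dirac mass does occur for some parameters \cite{CDFL}.

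These proofs, like the recent extension \cite{GPX}, begin with symmetric decreasing rearrangement and draw their compactness from it. After the Riesz rearrangement inequality, the proof in \cite{CD} uses a dyadic estimate, a semicontinuity theorem for functionals of measures, and two kinds of variations. The simplest proof we know is that of \cite[Sections 2, 3 and 5]{CDDFH}. It uses the Riesz and Carlson-Levin inequalities, Helly's theorem, and a pointwise majorant obtained from the reversed HLS inequality at a second exponent. It treats the two sides of the conformal exponent separately, and proves positivity of the optimizer in order to differentiate the entropy.

Here we prove the whole theorem, for every minimizer, in three short steps. Section 3 obtains the lower bound and existence from one application of H\"older's inequality and weak compactness, with no symmetrization and no pointwise convergence. Section 4 contains the other two steps. Since a minimizer is by then available, comparing it with its mirror image replaces both the Riesz inequality and its equality cases. The tangent line inequality for $s^m$ then identifies the minimizer in terms of its potential. The entropy functional is never differentiated, and positivity needs no separate proof. Only basic measure theory, Prokhorov's theorem and weak compactness in $L^q$, $1<q<\infty$, are assumed. Section 5, which the proof does not use, checks that \eqref{freeen} agrees with the definition by relaxation in \cite{CD}.

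The ingredients have precedents. Estimate \eqref{holder} is an unscaled form of the Carlson-Levin inequality, see \cite[Lemma 5]{CDDFH}. The reflection argument is polarization \cite{BT}. We adapt to measures its use by Moroz and Van Schaftingen \cite[Section 5]{MVS}, who build on \cite{BWW}, and we let the potential itself locate the center. The minimizer for a given potential is known \cite{CGV}, see also \cite[Section 4.2]{CD}. The tangent line argument appears in \cite[Section 2]{CDFL} for $k=4$, where the radial problem is convex; freezing the potential makes it available for all $k$. Our contribution is to use the weak compactness of $\rho^m$ in this problem and to assemble these tools into a shorter proof.

\section{Preliminaries}

Throughout we assume $k>0$ and $\frac d{d+k}<m<1$, and we set
\[
W(x)=\frac{|x|^k}{k},\qquad p=\frac m{1-m}.
\]
The condition $m>\frac d{d+k}$ says exactly that $kp>d$. For a finite nonnegative measure with Lebesgue decomposition $\rho=\rho_{ac}\,dx+\rho_s$, we write
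\[
\Em[\rho]=\ird\frac{\rho_{ac}^m}{m-1}\,dx,\qquad
I_k[\rho]=\iint|x-y|^k\,d\rho(x)\,d\rho(y),\qquad
J_k[\rho]=\ird|x|^k\,d\rho .
\]
Let $\prob$ be the set of probability measures with the weak topology, and $\probk$ the subset where $J_k<\infty$. We put $\F=\Em+\frac1{2k}I_k$ on $\probk$, and $\F=+\infty$ on the rest of $\prob$. This functional is translation invariant. Both $I_k$ and $J_k$ are weakly lower semicontinuous, since their integrands are continuous and nonnegative.

For $\rho\in\probk$, the inequality $|x+y|^k\le2^k(|x|^k+|y|^k)$ gives
\begin{equation}\label{growth}
2^{-k}|x|^k-J_k[\rho]\le k\,(W*\rho)(x)\le2^k\big(|x|^k+J_k[\rho]\big).
\end{equation}
By dominated convergence it also shows that the potential $W*\rho$ is continuous. Hence $W*\rho$ attains its minimum. We call $\rho$ \emph{centered} if it does so at the origin, which can always be arranged by a translation. A minimum is at most an average, so
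\begin{equation}\label{center}
J_k[\rho]=k\,(W*\rho)(0)\le k\ird W*\rho\;d\rho=I_k[\rho]\qquad\text{for centered }\rho .
\end{equation}

\section{Reversed HLS inequality}

Consider the reflexive space $X=L^{1/m}\big(\R^d,(1+|x|^k)\,dx\big)$. H\"older's inequality gives
\begin{equation}\label{holder}
\ird|u|\,dx\le A\,\|u\|_X,\qquad A=\Big(\ird(1+|x|^k)^{-p}\,dx\Big)^{1-m},
\end{equation}
and $A<\infty$ because $kp>d$. Thus the entropy is a bounded linear functional of $\rho_{ac}^m\in X$. Moreover $\|\rho_{ac}^m\|_X\le(1+J_k[\rho])^m$. So $\F$ is finite on $\probk$, and by \eqref{center}
\begin{equation}\label{coercive}
\F[\rho]\ge\frac{J_k[\rho]}{2k}-\frac{A}{1-m}\big(1+J_k[\rho]\big)^m\qquad\text{for centered }\rho .
\end{equation}

\begin{proposition}\label{prop:exist}
The infimum of $\F$ over $\prob$ is finite and is attained in $\probk$.
\end{proposition}

\begin{proof}
Take a minimizing sequence of centered measures $\rho_n$. Since $m<1$, \eqref{coercive} shows that the infimum is finite and that $J_k[\rho_n]$ is bounded. Hence $\rho_n$ is tight and $u_n=(\rho_n)_{ac}^m$ is bounded in $X$. Along a subsequence, $\rho_n\rightharpoonup\rho\in\probk$ and $u_n\rightharpoonup u\ge0$ weakly in $X$.

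For $0\le\varphi\in C_c(\R^d)$, the map $v\mapsto\int\varphi|v|^{1/m}dx$ is convex and continuous on $X$, so
\[
\ird\varphi\,u^{1/m}\,dx\le\liminf_{n\to\infty}\ird\varphi\,u_n^{1/m}\,dx\le\lim_{n\to\infty}\ird\varphi\,d\rho_n=\ird\varphi\,d\rho .
\]
Therefore $u^{1/m}dx\le\rho$, that is, $u\le\rho_{ac}^m$ a.e. By \eqref{holder},
\[
\lim_{n\to\infty}\Em[\rho_n]=\frac1{m-1}\ird u\,dx\ge\Em[\rho].
\]
As $I_k$ is lower semicontinuous, $\F[\rho]\le\liminf\F[\rho_n]$.
\end{proof}

The inequality follows by the scaling argument of \cite{CD}, which we include. Let $\theta=\frac{k}{d(1-m)}$, so that $\theta>1$, and let $\kappa=\big(\frac1{1-m}-\frac dk\big)(2d)^{1/(\theta-1)}>0$.

\begin{corollary}\label{cor:HLS}
Every nonzero finite measure $\psi\ge0$ with $J_k[\psi]<\infty$ satisfies
\begin{equation}\label{HLS}
I_k[\psi]\ge C_0\,\psi(\R^d)^{2-m\theta}\Big(\ird\psi_{ac}^m\,dx\Big)^{\theta},
\qquad C_0=\Big(\frac{\kappa}{|\min\F|}\Big)^{\theta-1}.
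\end{equation}
The optimizers, meaning the measures with $\psi_{ac}\not\equiv0$ that give equality, are exactly the positive multiples of dilations of minimizers of $\F$.
\end{corollary}

\begin{proof}
By homogeneity we may take $\psi\in\probk$, and we may assume $S=\int\psi_{ac}^m\,dx>0$. Then $I_k[\psi]>0$. The image $\psi_r$ of $\psi$ under $x\mapsto rx$ has energy
\[
\F[\psi_r]=-\frac{r^{k/\theta}}{1-m}\,S+\frac{r^k}{2k}\,I_k[\psi],
\]
which is smallest when $r^{k-k/\theta}=2dS/I_k[\psi]$. Thus
\[
\min\F\le\min_{r>0}\F[\psi_r]=-\kappa\big(S^\theta/I_k[\psi]\big)^{1/(\theta-1)}<0 .
\]
This is \eqref{HLS}, with equality if and only if some $\psi_r$ is a minimizer. Every minimizer has negative energy, and so has a nonzero absolutely continuous part.
\end{proof}

\section{Optimizers}

We can now state the result of \cite[Theorem 9]{CD}, in the form that applies to all minimizers.

\begin{theorem}\label{main}
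Let $k>0$ and $\frac d{d+k}<m<1$. Then $\F$ attains its infimum over $\prob$. Its minimizers have finite $k$-th moment and, up to dilations and positive multiples, they are the optimizers of \eqref{HLS}. After a translation, each minimizer has the form
\[
\rho_\infty=(1-a)\delta_0+a\mu_\infty ,
\]
where $a\in(0,1]$ and $\mu_\infty\in L^1(\R^d)\cap\prob$ is positive, radially symmetric and non-increasing. If $a<1$, then for all $x\in\R^d$
\begin{equation}\label{EL}
a^m\frac m{m-1}\mu_\infty^{m-1}(x)+a^2\ird\frac{|x-y|^k}{k}\mu_\infty(y)\,dy+\frac{a(1-a)}k|x|^k=\frac{a^2}kJ_k[\mu_\infty].
\end{equation}
If $a=1$, there is $C\in\R$ such that for all $x\in\R^d$
\begin{equation}\label{EL1}
\frac m{m-1}\rho_\infty^{m-1}(x)+\ird\frac{|x-y|^k}k\rho_\infty(y)\,dy=C .
\end{equation}
\end{theorem}

\begin{remark}
The equations hold for the representative of $\mu_\infty$ that is continuous with values in $(0,+\infty]$. It can be infinite only at the origin, and in that case $\mu_\infty^{m-1}(0)=0$.
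\end{remark}

All the symmetry we need is contained in a statement about the potential.

\begin{lemma}\label{lem:reflect}
If $\rho$ is a centered minimizer of $\F$, then $U=W*\rho$ is radially symmetric and non-decreasing.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reflect}]
Let $H$ be an open half-space containing $0$. A prime denotes the reflection of a point or a measure across $\partial H$. We have
\[
K(x,y):=W(x-y')-W(x-y)=W(x'-y)-W(x-y)>0\qquad\text{for }x,y\in H .
\]
Let $\alpha$ and $\beta$ be the positive and negative parts of $(\rho-\rho')|_H$, and let $\gamma=\min(\rho,\rho')$. Then $\gamma'=\gamma$ and
\[
\rho=\gamma+\alpha+\beta' .
\]
We compare $\rho$ with $\rho^H=\gamma+\alpha+\beta\in\probk$. For a.e.\ $x\in H$, the values of $\rho^H_{ac}$ at $x$ and $x'$ are the larger and the smaller of $\rho_{ac}(x)$ and $\rho_{ac}(x')$. So the two entropies are equal. When we expand the two interaction energies, reflection invariance matches all terms except those coupling $\alpha$ with $\beta'$ or $\beta$. Hence
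\[
0\ge\F[\rho]-\F[\rho^H]=\iint_{H\times H}K(x,y)\,d\alpha(x)\,d\beta(y),
\]
which forces $\alpha=0$ or $\beta=0$. The same decomposition of $\rho$ gives
\begin{equation}\label{diff}
U(x')-U(x)=\int_HK(x,y)\,d(\alpha-\beta)(y)\qquad\text{for }x\in H .
\end{equation}
The left side is nonnegative at $x=0$, because $\rho$ is centered. So $\alpha=0$ implies $\beta=0$. Thus $\beta=0$ in either case, and \eqref{diff} gives $U(x)\le U(x')$ for all $x\in H$.

If $|x|<|z|$, the half-space $H=\{y:|y-x|<|y-z|\}$ contains $0$ and $x$, and $x'=z$. Hence $U(x)\le U(z)$. By continuity this holds whenever $|x|\le|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{prop:exist} and Corollary~\ref{cor:HLS} give existence and the link with \eqref{HLS}. Let $\rho$ be any minimizer, translated so as to be centered. Set $U=W*\rho$ and $V=U-U(0)\ge0$, and define
\[
\G[\nu]=\Em[\nu]+\ird V\,d\nu ,\qquad\nu\in\probk .
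\]
This is finite by \eqref{growth}. Since $\Em$ is convex and $I_k$ is quadratic, for $0<t<1$ we have
\[
0\le\F[(1-t)\rho+t\nu]-\F[\rho]\le t\big(\G[\nu]-\G[\rho]\big)+O(t^2).
\]
Therefore
\begin{equation}\label{frozen}
\G[\rho]\le\G[\nu]\qquad\text{for all }\nu\in\probk .
\end{equation}

We test \eqref{frozen} with a single measure. For $\lambda\ge0$, define $g_\lambda:\R^d\to(0,+\infty]$ by
\begin{equation}\label{profile}
p\,g_\lambda^{m-1}=V+\lambda,\qquad\text{that is,}\qquad g_\lambda=\Big(\frac p{V+\lambda}\Big)^{p+1}.
\end{equation}
By \eqref{growth}, $|x|^kg_\lambda=O(|x|^{-kp})$ at infinity, and $kp>d$. By dominated and monotone convergence, $\int g_\lambda$ is finite and continuous for $\lambda>0$, tends to $0$ as $\lambda\to\infty$, and tends to $\int g_0\in(0,+\infty]$ as $\lambda\to0$. If $\int g_0\le1$ we take $\lambda=0$. Otherwise we take $\lambda>0$ with $\int g_\lambda=1$. Writing $g=g_\lambda$ and $a=\int g$, in both cases
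\[
0<a\le1,\qquad\lambda(1-a)=0,\qquad\nu:=(1-a)\delta_0+g\,dx\in\probk .
\]
By Lemma~\ref{lem:reflect}, $g$ is radially symmetric and non-increasing. Being integrable, it is finite away from the origin. In other words, $V+\lambda>0$ on $\R^d\setminus\{0\}$.

Since $\rho$ and $\nu$ have the same mass, we may replace $V$ by $V+\lambda$ in $\G[\rho]-\G[\nu]$. The Dirac mass of $\nu$ then contributes $\lambda(1-a)=0$. So \eqref{frozen} and \eqref{profile} yield
\[
0\ge\G[\rho]-\G[\nu]=\ird\frac{g^m+mg^{m-1}(\rho_{ac}-g)-\rho_{ac}^m}{1-m}\,dx+\ird(V+\lambda)\,d\rho_s .
\]
By strict concavity of $s\mapsto s^m$, the first integrand is nonnegative and vanishes only where $\rho_{ac}=g$. The second is nonnegative and can vanish only at the origin. Hence $\rho_{ac}=g$ a.e.\ and $\rho_s$ is concentrated at $0$. Thus $\rho=\nu$, which is the asserted form with $\mu_\infty=g/a$.

Finally, \eqref{profile} now reads
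\[
\frac m{m-1}(a\mu_\infty)^{m-1}+a\,W*\mu_\infty+(1-a)W=\frac akJ_k[\mu_\infty]-\lambda\qquad\text{on }\R^d .
\]
For $a=1$ this is \eqref{EL1}. For $a<1$ we have $\lambda=0$, and multiplying by $a$ gives \eqref{EL}.
\end{proof}

\section{The relaxed energy}

In \cite{CD} the free energy of a measure is defined by relaxation from smooth densities, and its explicit form is quoted from the literature. We verify that the two definitions agree, so that Theorem~\ref{main} holds with either one. It follows as well that $C_0$ is the best constant in \eqref{HLS} for nonnegative functions in $C_c^\infty(\R^d)$.

\begin{proposition}
The functional $\F$ of Section 2 is the weakly lower semicontinuous envelope of its restriction to $C_c^\infty(\R^d)\cap\prob$.
\end{proposition}

\begin{proof}
Let $\rho_n\rightharpoonup\rho$ with $\F[\rho_n]$ converging to a finite limit. By \eqref{coercive}, there are points $y_n$ such that $\int|x-y_n|^kd\rho_n$ is bounded. By this bound and tightness, there is $R$ such that both $B_R(y_n)$ and $B_R(0)$ carry more than half the mass of $\rho_n$. Hence $|y_n|\le2R$, and $J_k[\rho_n]$ is bounded. The proof of Proposition~\ref{prop:exist} now gives $\F[\rho]\le\lim\F[\rho_n]$. So $\F$ is lower semicontinuous.

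It remains to approximate each $\rho\in\probk$ by smooth compactly supported densities whose energies have upper limit at most $\F[\rho]$. The normalized restrictions of $\rho$ to large balls converge to $\rho$ weakly and, by monotone convergence, in energy. By a diagonal argument we may therefore assume that $\rho$ has compact support. For a standard mollifier $\eta_\varepsilon$, we then have $\rho*\eta_\varepsilon\rightharpoonup\rho$ and $I_k[\rho*\eta_\varepsilon]\to I_k[\rho]$. Jensen's inequality gives $(\rho*\eta_\varepsilon)^m\ge\rho_{ac}^m*\eta_\varepsilon$, and so $\Em[\rho*\eta_\varepsilon]\le\Em[\rho]$.
\end{proof}

\end{document}
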